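# Monotonic dependence of radiative corrections to neutrino mixing on the SUSY breaking scale

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dependence of low energy neutrino parameters on the SUSY breaking scale $m_s$ has been studied by numerical scans, with conflicting trends. We determine it analytically for the one-loop renormalisation group equations (RGEs), keeping the full response of the gauge and Yukawa couplings to $m_s$. The parameter that controls the running of mixing angles, phases and mass ratios is proved to decrease strictly with $m_s$. This holds for $2\ \mathrm{TeV}\le m_s\le M_R\le10^{16}$ GeV, where $M_R$ is the seesaw scale, and for every $\tan\beta$ with no Landau pole up to $M_R$. The slope is given by an explicit formula with a bounded remainder. For realistic masses and angles and arbitrary CP phases, $\theta_{23}$ then falls with $m_s$ for normal hierarchy (NH) and rises for inverted hierarchy (IH). We also show that the SM and MSSM corrections to the mixing cancel at a unique value of $m_s$.

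**Keywords:** SUSY breaking scale, RGEs, comparison principle, NH case, IH case, SM, MSSM.

## 1 Introduction

Oscillation experiments now measure the lepton mixing angles and mass splittings at the level of a few percent. Flavour models predict these quantities at the seesaw scale $M_R$, so any comparison with data involves radiative corrections. The RGEs for the neutrino parameters are well established [1, 2]. So is their solution in terms of integrals over the running couplings [3, 4].

In a supersymmetric theory these integrals depend on the unknown scale $m_s$ at which the Standard Model (SM) is matched to its minimal supersymmetric extension (MSSM). Raising $m_s$ has two competing effects. It shortens the range in which the tau Yukawa coupling is enhanced by $\tan\beta$. It also changes that coupling in the remaining range, typically upwards, because the top Yukawa coupling drives it up in the SM but not in the MSSM. The second effect is multiplied by $\ln(M_R/m_s)$ and is as important as the first. A leading-logarithm estimate therefore does not even establish the sign.

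Earlier work on this question is numerical. The SUSY threshold was included in the analysis of [5], and its effect on the self-complementarity relation was examined in [6]. Devi, Singh and Singh [7] scanned $m_s=2$–$14$ TeV at $\tan\beta=40$. For NH they reported a rise of $\theta_{23}$, and a rise of $\Delta m^2_{21}$ by about 60%. Their later scans with other inputs [8, 9] show $\theta_{23}$ falling for NH. Recent work still samples a few values of $m_s$ [10]. Convergent iterative solutions of the MSSM Yukawa equations exist [11], but we know of no bound on the $m_s$ dependence that is uniform in $\tan\beta$.

Here we obtain such a bound. With a suitable normalisation, the response of the Yukawa integrals to $m_s$ obeys linear equations in which the MSSM Yukawa couplings multiply only differences of the unknowns. These couplings then drop out of a comparison argument, however large they are.

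Section 2 sets up the RGEs, Section 3 states and proves the results, and Section 4 discusses their scope. The elementary inequalities used in the proofs are derived in Appendices A and B.

## 2 Renormalisation Group Equations (RGEs)

We use one-loop RGEs with third generation Yukawa couplings and tree-level matching at a single scale. As in [7], we vary $m_s$ while holding fixed the low energy SM couplings, the value of $\tan\beta$ used in the matching, $M_R$, and the neutrino mass matrix at $M_R$. Define

$$u=\frac1{8\pi^2}\ln\frac{\mu}{2\ \mathrm{TeV}} .$$

Let $u_t\simeq-0.031$, $s$ and $T$ be the values of $u$ at $m_t$, $m_s$ and $M_R$. Throughout, $0\le s\le T\le0.371$, which covers $M_R\le10^{16}$ GeV. A dot denotes $d/du$.

### 2.1 Bottom-up Running

Put $G_i=g_i^2$, with GUT normalisation for $g_1$. For $a=t,b,\tau$, write the squared Yukawa coupling $h_a^2$ as $Y_a$ in the SM and $X_a$ in the MSSM. The RGEs are given in [12]. Below $m_s$ they are $\dot G_i=b_i^0G_i^2$ and $\dot Y_a=B_aY_a$, where $b^0=(\frac{41}{10},-\frac{19}6,-7)$ and

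$$
\begin{aligned}
B_t&=\tfrac92Y_t+\tfrac32Y_b+Y_\tau-\tfrac{17}{20}G_1-\tfrac94G_2-8G_3,\\
B_b&=\tfrac32Y_t+\tfrac92Y_b+Y_\tau-\tfrac14G_1-\tfrac94G_2-8G_3,\\
B_\tau&=3Y_t+3Y_b+\tfrac52Y_\tau-\tfrac94(G_1+G_2).
\end{aligned}\tag{1}
$$

At $m_s$ the gauge couplings are continuous, $X_t=Y_t/\sin^2\beta$ and $X_{b,\tau}=Y_{b,\tau}/\cos^2\beta$. Above $m_s$,

$$\dot G_i=b_iG_i^2,\qquad \frac{\dot X_a}{X_a}=\sum_{a'}A_{aa'}X_{a'}-\Gamma_a,\qquad \Gamma_a=\sum_ic_{ai}G_i,\tag{2}$$

with $b=(\frac{33}5,1,-3)$ and

$$A=\begin{pmatrix}6&1&0\\1&6&1\\0&3&4\end{pmatrix},\qquad c=\begin{pmatrix}13/15&3&16/3\\7/15&3&16/3\\9/5&3&0\end{pmatrix}.$$

We call $m_s$ *admissible* if the $X_a$ stay finite on $[s,T]$.

The only experimental input to the theorems is that the SM couplings at 2 TeV obey

$$
\begin{gathered}
0.215\le G_1\le0.225,\qquad 0.40\le G_2\le0.41,\qquad 1\le G_3\le1.09,\\
0<Y_t\le0.77\sqrt{G_3},\qquad 0<Y_b,Y_\tau\le3\times10^{-4}.
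\end{gathered}\tag{3}
$$

The inputs of [7] are $g_i(m_t)=(0.4635,0.6511,1.189)$ and $h_a(m_t)=(0.9928,0.0157,0.0100)$. At 2 TeV they give $G_i\simeq(0.221,0.407,1.082)$ and $Y_t\simeq0.793$, and they satisfy (3). So do the usual $\overline{\rm MS}$ values $h_t(m_t)\simeq0.94$ and $g_3(m_t)\simeq1.17$.

Put $\gamma_i=G_i(s)$, $v=u-s$ and $L=T-s$. Above the threshold, $G_i=\gamma_i/(1-b_i\gamma_iv)$. We shall need the explicit functions

$$J_i(v)=\int_0^vG_i^2\,dv'=v\gamma_iG_i,\qquad H_a(v)=B_a(s)-\sum_ic_{ai}b_i^0J_i(v),\tag{4}$$

$$W_a(v)=\prod_i(1-b_i\gamma_iv)^{c_{ai}/b_i},\qquad \eta_a(v)=\frac1{W_a(v)}\int_0^vW_aH_a\,dv'.\tag{5}$$

None of them depends on $\tan\beta$.

### 2.2 Top-down Running

In the charged lepton mass basis, the Majorana mass matrix obeys [2]

$$2\dot M=\alpha M+Ch_\tau^2(\Pi M+M\Pi),\qquad \Pi=\mathrm{diag}(0,0,1).$$

In the MSSM, $C=1$ and $\alpha=6X_t-\frac65G_1-6G_2$. In the SM, $C=-\frac32$ and $\alpha=\alpha_{\rm SM}=6Y_t+6Y_b+2Y_\tau-3G_2+\lambda$, where $\lambda$ is the Higgs self-coupling. We absorb the constant factor $\sin^2\beta$ in $M(M_R)$. The solution has the known form [3]

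$$M(m_t)=K\,e^{-\epsilon\Pi}\,M(M_R)\,e^{-\epsilon\Pi},\tag{6}$$

$$\epsilon=\frac12\int_s^TX_\tau\,du-\frac34\int_{u_t}^sY_\tau\,du,\qquad \ln K=-\frac12\int_{u_t}^T\alpha\,du.\tag{7}$$

Mixing angles, phases and mass ratios thus depend on $m_s$ only through $\epsilon$. The factor $K$ rescales all the masses together.

## 3 Analysis and Results

### 3.1 Variation of the mass matrix

**Theorem 1.** *Assume (3), and let $\tan\beta$ be arbitrary. If $m_s$ is admissible, so is every larger value up to $M_R$. At every admissible $m_s$,*

$$-16\pi^2\frac{\partial\epsilon}{\partial\ln m_s}=(1-z_\tau)X_\tau(T)+\tfrac32Y_\tau(s),\tag{8}$$

$$-16\pi^2\frac{\partial\ln K}{\partial\ln m_s}=\alpha_{\rm SM}(s)+\tfrac65\gamma_1+6\gamma_2+3J_1(L)+25J_2(L)-6(1-z_t)X_t(T),\tag{9}$$

*where the numbers $z_a$ satisfy*

$$-10.4<z_a<0.96,\tag{10}$$

$$|z_\tau-\eta_\tau(L)|\le16\,X_b(T),\qquad |z_t-\eta_t(L)|\le22\,X_b(T).\tag{11}$$

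*In particular, $\epsilon$ is strictly decreasing in $m_s$. If $X_b\le1$ on $[s,T]$, then also $z_\tau<0.78$.*

**Proof.** *Step 1: the response equations.* The set of admissible $s$ is open, and on it the solution depends smoothly on $s$. Define

$$E_a(u;s)=\int_s^uX_a\,du',\qquad z_a(u)=1+\frac{\partial_sE_a(u;s)}{X_a(u;s)},$$

with $\partial_s$ taken at fixed $u$. Then $z_a=0$ at $u=s$. Integrating (2) gives

$$\ln X_a(u;s)=\ln X_a(s;s)+\sum_{a'}A_{aa'}E_{a'}-\int_s^u\Gamma_a\,du'.\tag{12}$$

From $G_i^{-1}=G_i^{-1}(0)-b_i^0s-b_i(u-s)$ we get $\partial_sG_i=-(b_i-b_i^0)G_i^2$. Therefore

$$-\partial_s\int_s^uG_i\,du'=\gamma_i+(b_i-b_i^0)J_i=G_i-b_i^0J_i.\tag{13}$$

By the matching conditions, the derivative of $\ln X_a(s;s)$ with respect to $s$ is $B_a(s)$. Differentiating (12) now gives

$$\partial_s\ln X_a=\sum_{a'}A_{aa'}X_{a'}(z_{a'}-1)+\Gamma_a+H_a .$$

The definition of $z_a$ implies $\dot z_a=\partial_s\ln X_a-(z_a-1)\dot X_a/X_a$. Hence

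$$\boxed{\ \dot z_a=\sum_{a'\ne a}A_{aa'}X_{a'}\,(z_{a'}-z_a)+\Gamma_az_a+H_a\ }\tag{14}$$

Equations (8) and (9) follow by differentiating (7) and using (13), with $z_a$ evaluated at $u=T$.

*Step 2: comparison.* We use the standard comparison principle for cooperative systems [13]. Let $\phi_a$ be continuous and piecewise smooth, vanish at $v=0$, and satisfy (14) with $\ge$ in place of equality. Then $d=\phi-z$ obeys $\dot d=Nd+f$, where $f\ge0$ and the matrix $N$ has non-negative off-diagonal entries.

On $[0,L]$ the matrix $N+\nu\mathbb 1$ is entrywise non-negative for a large enough constant $\nu$. Every term of the iterated integral series for $e^{\nu v}d$ is then non-negative, so $z_a\le\phi_a$. The same holds with the inequalities reversed.

If the three comparison functions are equal, the Yukawa terms in (14) vanish. It follows that $-n\le z_a\le p$ for any functions $p,n$ that vanish at $v=0$ and satisfy

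$$\dot p\ge\Gamma_ap+H_a,\qquad \dot n\ge\Gamma_an-H_a\qquad(a=t,b,\tau).\tag{15}$$

Appendix B verifies (15) for $n=10v+30v^2+50v^3$ and

$$p=\begin{cases}1.04v+1.7v^2+2v^3,&v\le0.2,\\ 0.292+1.95x+8x^2+20x^3,&x=v-0.2\ge0.\end{cases}\tag{16}$$

Both functions increase, with $p(0.371)<0.96$ and $n(0.371)<10.4$. This proves (10) for all three $z_a$. The refinement for $X_b\le1$ is also given in Appendix B.

*Step 3: admissibility.* By (10), each $E_a(T;s)$ decreases with $s$ on any admissible interval $[s_0,s_1)$. By (12), the $X_a$ are then bounded uniformly for $s$ in that interval. Continuous dependence on the initial data shows that $s_1$ is admissible too. Since the admissible set is open, it extends up to $s=T$.

*Step 4: the remainder.* By (5), $\dot\eta_a=\Gamma_a\eta_a+H_a$. Subtracting this from (14) gives, for $a=t,\tau$,

$$z_a(T)-\eta_a(L)=A_{ab}\int_0^Le^{\int_v^L\Gamma_a}\,X_b\,(z_b-z_a)\,dv,$$

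where $A_{tb}=1$ and $A_{\tau b}=3$. Step 2 gives $|z_b-z_a|\le p+n$, and (2) gives $X_b\le X_b(T)\exp\int_v^L\Gamma_b$. Thus

$$|z_a(T)-\eta_a(L)|\le X_b(T)\,A_{ab}\int_0^Le^{\int_v^L(\Gamma_a+\Gamma_b)}(p+n)\,dv.\tag{17}$$

Appendix B bounds the coefficient of $X_b(T)$ by 16 for $a=\tau$ and by 22 for $a=t$. ∎

By (11), replacing $z_a$ with $\eta_a$ in (8) and (9) becomes exact as $h_b(M_R)\to0$, whatever the size of $h_t$ and $h_\tau$.

The response of the couplings is a large effect. Take the inputs of [7] with $m_s=2$ TeV and $M_R=10^{16}$ GeV. At $v=0,L/2,L$ one finds $W_\tau\simeq1,\,0.726,\,0.496$ and $H_\tau\simeq0.97,\,1.19,\,1.36$. Simpson's rule then gives $\eta_\tau\simeq0.63$. For small $h_b$ and $h_\tau$ we have $X_\tau(T)\simeq W_\tau(L)X_\tau(s)$, so the first term of (8) is about $0.18\,X_\tau(s)$. The leading-logarithm value $X_\tau(s)$ is more than five times larger.

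### 3.2 Variation of masses and mixing angles

Write $U^TM(m_t)U=\mathrm{diag}(m_1,m_2,m_3)$. We take the masses to be positive and distinct, and the mixing angles to lie in $(0,\pi/2)$. Define

$$\kappa=-\frac{\partial\epsilon}{\partial\ln m_s},\qquad \zeta_{ij}=\frac{m_i+m_j}{|m_i-m_j|},\qquad \zeta=\max(\zeta_{13},\zeta_{23}),$$

$$k=\tfrac12(\zeta-\zeta^{-1})=\max_{i=1,2}\frac{2m_im_3}{|m_3^2-m_i^2|}.$$

Theorem 1 gives $\kappa>0$ and bounds it on both sides. A prime denotes $\partial/\partial\ln m_s$.

**Theorem 2.** *Under the assumptions of Theorem 1, for all Dirac and Majorana phases,*

$$(\ln m_i)'=(\ln K)'+2\kappa|U_{\tau i}|^2,\tag{18}$$

$$|\theta_{13}'|\le\frac{\kappa\zeta}2,\qquad |\theta_{23}'|\le\frac{\kappa\zeta}{2\cos\theta_{13}},\qquad |\theta_{12}'|\le\frac\kappa2(\zeta_{12}+\zeta\tan\theta_{13}).\tag{19}$$

*Wherever $k\sin\theta_{13}\cot\theta_{23}<1$, one has $\theta_{23}'<0$ for NH and $\theta_{23}'>0$ for IH.*

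The last condition is weak. If $\sum m_i\le0.12$ eV and $|m_3^2-m_i^2|\ge2\times10^{-3}\ \mathrm{eV}^2$, then $k\le3.6$. The condition then holds for all $\theta_{13}\le10^\circ$ and $\theta_{23}\ge35^\circ$.

**Proof.** Put $P=U^\dagger\Pi U$ and $dU/d\epsilon=U\Omega$, with $\Omega$ anti-Hermitian. Differentiating the diagonalisation of (6) at fixed $K$ gives the known relations [1]

$$\frac{d\ln m_i}{d\epsilon}=-2P_{ii},\qquad \Omega_{ii}=0,\qquad \Omega_{ij}=\frac{m_i+m_j}{m_i-m_j}\,\mathrm{Re}P_{ij}+i\,\frac{m_i-m_j}{m_i+m_j}\,\mathrm{Im}P_{ij}.\tag{20}$$

The first of these gives (18). The last gives $|\Omega_{12}|\le\zeta_{12}/2$ and $|\Omega_{13}|^2+|\Omega_{23}|^2\le\zeta^2/4$. As $\epsilon$ varies, the third column of $U$ therefore moves with speed at most $\zeta/2$. The pair $(U_{e1},U_{e2})$, whose length is $\cos\theta_{13}$, moves with speed at most $\frac12(\zeta_{12}\cos\theta_{13}+\zeta\sin\theta_{13})$. Taking moduli of the entries cannot increase these speeds, and (19) follows.

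For the sign, give $\mathbb C^2$ the real inner product $\langle y,y'\rangle=\mathrm{Re}\,y^\dagger y'$. For each flavour $\ell$, put $w_\ell=|U_{\ell3}|^2$ and $V_\ell=(U_{\ell i}^*U_{\ell3})_{i=1,2}$. Unitarity gives

$$\langle V_\ell,V_{\ell'}\rangle=\delta_{\ell\ell'}w_\ell-w_\ell w_{\ell'}.$$

Let $Z$ multiply the real part of the $i$th component by $\zeta_{i3}$ and its imaginary part by $\zeta_{i3}^{-1}$. By (20), $dw_\ell/d\epsilon=\mp2\langle V_\ell,ZV_\tau\rangle$, with the upper sign for NH. Since $\cos^2\theta_{23}=w_\tau/(1-w_e)$,

$$\frac{d\cos^2\theta_{23}}{d\epsilon}=\mp\frac{2\langle Q,ZV_\tau\rangle}{\cos^2\theta_{13}},\qquad Q=V_\tau+\cos^2\theta_{23}\,V_e .$$

The inner products above give

$$\langle Q,V_\tau\rangle=|Q|^2=w_\tau\sin^2\theta_{23},\qquad |V_\tau|^2=|Q|^2(1+\sin^2\theta_{13}\cot^2\theta_{23}).$$

The eigenvalues of the symmetric operator $Z$ lie in $[\zeta^{-1},\zeta]$, that is, within $k$ of $\sqrt{1+k^2}$. Hence

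$$\langle Q,ZV_\tau\rangle\ge|Q|^2\left[\sqrt{1+k^2}-k\sqrt{1+\sin^2\theta_{13}\cot^2\theta_{23}}\right]>0 .$$

So $\theta_{23}$ increases with $\epsilon$ for NH and decreases for IH. The claim follows from $\kappa>0$. ∎

Adding the bounds (19) with weights $q,1,q$ also bounds the $m_s$ dependence of the self-complementarity combination $\theta_{23}-q(\theta_{12}+\theta_{13})$ studied in [6, 7].

### 3.3 Cancellation of the SM and MSSM corrections

**Theorem 3.** *Assume (3). For given $\tan\beta$ and $M_R$, at most one admissible scale $m_s^*$ has $\epsilon=0$. Exactly one does if $m_s=2$ TeV is admissible and $M_R\ge10^6$ GeV. At $m_s^*$, all mixing angles, phases and mass ratios at $m_t$ equal their values at $M_R$, for every mass matrix $M(M_R)$.*

**Proof.** Uniqueness follows from Theorem 1, and the last statement from (6). At $s=T$, Eq. (7) gives $\epsilon<0$.

At $s=0$ we have $T>0.078$, and $\Gamma_\tau<2$ for $v\le0.078$ by (A3). Therefore

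$$\int_0^TX_\tau\,du\ge Y_\tau(0)\int_0^{0.078}e^{-2v}dv>0.07\,Y_\tau(0).$$

On $[u_t,0]$ we have $B_\tau>-1.5$, so $Y_\tau<1.05\,Y_\tau(0)$ and $\frac32\int_{u_t}^0Y_\tau\,du<0.06\,Y_\tau(0)$. Thus $\epsilon>0$ at $s=0$, and a zero exists by continuity. ∎

### 3.4 Comparison with the numerical scans

Theorem 2 agrees with the direction of $\theta_{23}$ found in [8, 9] for both hierarchies, and in [7] for IH. It is opposite to the direction found in [7] for NH.

The size of the effect can also be compared. With the inputs of [7] and $m_s\le14$ TeV, one has $Y_t(s)>0.6$, $\gamma_1<0.231$ and $\gamma_2>0.387$. Then $H_\tau>0$ and $\eta_\tau\ge0$. The couplings tabulated in [7] obey $h_b(M_R)\le0.32$ and $h_\tau(M_R)\le0.40$. Under these two conditions, (8), (11) and (18) give

$$0<\epsilon(2\ \mathrm{TeV})-\epsilon(14\ \mathrm{TeV})<0.0053,\qquad \left|\Delta\ln\frac{m_i}{m_j}\right|<0.011.\tag{21}$$

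The NH outputs of [7] at $M_R=10^{13}$ GeV correspond to $m_2/m_1\simeq1.06$ at 2 TeV and $1.11$ at 14 TeV. This change is more than four times the bound (21).

Reference [7] runs the gauge and Yukawa couplings at two loops, but this cannot account for its mass ratios. By (20), reaching $1.11$ from its input ratio $1.004$ requires $|\epsilon|\gtrsim0.05$, however the couplings run. That needs a root-mean-square $h_\tau$ above $0.6$ in the MSSM range, whereas its value is about $0.4$ at both ends.

## 4 Summary and Discussion

At one loop, raising $m_s$ moves the low energy mixing parameters along a fixed curve, and always in the same direction. We have proved this from 2 TeV up to the seesaw scale, for every $\tan\beta$ free of Landau poles and every high scale mass matrix. Equations (8)–(11) give the rate of this motion and the change in the overall mass scale. They fix the direction in which $\theta_{23}$ moves for each hierarchy, and they lead to a unique scale at which the net correction to the mixing vanishes. For couplings typical of $\tan\beta=40$, the mass ratios change by at most about one percent between 2 and 14 TeV.

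The theorems are exact statements about the RGEs of Section 2. They do not include two-loop terms, a split superpartner spectrum, finite threshold corrections [14], or running between non-degenerate seesaw thresholds. As in [7], the Higgs mass is not used to tie $\tan\beta$ to $m_s$.

The derivation of (14) uses only the form of (2), and the comparison argument needs only $A_{aa'}\ge0$ for $a\ne a'$. The method therefore applies to other thresholds whose Yukawa equations have this form.

## APPENDIX A

### Bounds on the SM couplings

For $0\le s\le0.371$, the solution $G_i^{-1}=G_i^{-1}(0)-b_i^0u$ and (3) give

$$0.215\le\gamma_1\le0.345,\quad 0.27\le\gamma_2\le0.41,\quad 0.275\le\gamma_3\le1.09,\quad \gamma_2\le\gamma_3.\tag{A1}$$

We claim that $Y_t\le0.77\sqrt{G_3}$ and $Y_b,Y_\tau\le10^{-3}$ throughout this range. While these bounds hold, $B_b,B_\tau<2.5$, so $Y_b,Y_\tau<8\times10^{-4}$. At a point where $Y_t=0.77\sqrt{G_3}$,

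$$\frac d{du}\ln\frac{Y_t^2}{G_3}\le9\left(0.77\sqrt{G_3}-G_3\right)+0.005-1.7G_1-4.5G_2\le1.34-1.58<0 .$$

Neither bound can therefore be crossed. In particular, $Y_t(s)\le0.385(1+\gamma_3)$, and

$$B_\tau(s)\le1.155(1+\gamma_3)-2.25(\gamma_1+\gamma_2)+0.0055\le1.04.\tag{A2}$$

For the last step, the middle expression has $s$-derivative $7.125\gamma_2^2-8.085\gamma_3^2-9.225\gamma_1^2<0$. It is therefore enough to evaluate it at $s=0$ using (3).

### Bounds on the MSSM coefficients

Since $s+v\le0.371$,

$$G_1\le\frac1{2.92-2.5v},\qquad G_2\le\frac{0.41}{1-0.41v},\qquad G_3\le\frac{1.09}{1+3.27v}.$$

These bounds are convex in $v$, so linear majorants need only be checked at $v=0$ and $v=0.371$. This gives

$$\Gamma_\tau\le1.85+1.4v,\qquad \Gamma_a\le\bar\Gamma\equiv\frac{5.82}{1+3.27v}+1.53+v\le7.35-7.5v.\tag{A3}$$

From (4),

$$H_\tau=B_\tau+9.5J_2-7.38J_1,\qquad H_{t,b}=B_{t,b}+\tfrac{112}3J_3+9.5J_2-d_{t,b}J_1,$$

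with constants $0<d_{t,b}<3.56$. We have $9.5J_2\le v(1.6+0.77v)$ and $7.38J_1\ge v(0.34+0.48v)$. With (A2), this gives

$$H_\tau\le1.04+1.4v.\tag{A4}$$

Next, $H_{t,b}\le f_3+f_2-0.18$, where

$$f_3=1.7325-6.2675\gamma_3+\tfrac{112}3J_3,\qquad f_2=-2.25\gamma_2+9.5J_2.$$

Each $f_i$ is convex in $\gamma_i$, so it is largest at an endpoint of (A1). This gives $f_2\le-0.60+1.05v$ and

$$H_{t,b}\le\bar H\equiv\max\left\{-0.77+3.9v,\ \ -5.87+1.05v+\frac{44.4v}{1+3.27v}\right\}.\tag{A5}$$

For a lower bound, note that $-8\gamma_3+\frac{112}3J_3$ is concave in $v$. At $v=0$ it is at least $-8.72$. At $v=\frac38$ it is at least $-1.8$, because $5\gamma_3^2-5.975\gamma_3+1.8>0$. It is thus at least $-8.72+18v$ in between.

Also $2.25\gamma_2+0.85\gamma_1<1.22$, $J_1\le0.174v$ and $9.5J_2\ge0.69v\ge3.56J_1$. Finally, $H_\tau\ge-1.7-1.3v$. Together these give

$$H_a\ge-10+18v\qquad(a=t,b,\tau).\tag{A6}$$

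## APPENDIX B

### The upper comparison function

For $v\le0.2$, the function (16) satisfies

$$\dot p-(1.85+1.4v)p-(1.04+1.4v)=v(0.076+1.399v-6.08v^2-2.8v^3)\ge0 .$$

This is (15) for $a=\tau$. On the same interval, $p\le1.46v$ and $\bar H\le0.01$, so

$$(\bar\Gamma-1.85-1.4v)p+\bar H\le\frac{5.82\times1.46\,v}{1+3.27v}+0.01<1.04 .$$

Hence (15) holds for $a=t,b$ as well.

Now let $0\le x=v-0.2\le0.171$. For $a=\tau$,

$$\dot p-(2.13+1.4x)p-(1.32+1.4x)\ge10x+40x^2-54x^3-28x^4\ge0 .$$

For $a=t,b$, convexity gives $\bar\Gamma\le5.25-4.1x$. The second entry of (A5) is concave, and its tangent at $v=0.3$ lies below $-0.06+12.37x$. Hence $\bar H\le0.01+12x$, and

$$
\begin{aligned}
\dot p-\bar\Gamma p-\bar H&\ge0.407-5.0403x+x^2(25.995-72.2x+82x^2)\\
&\ge0.407-5.05x+16x^2>0 .
\end{aligned}
$$

The last quadratic has negative discriminant.

If $X_b\le1$, keep $\phi_t=\phi_b=p$, and keep $\phi_\tau=p$ for $v\le0.2$. For $x\ge0$ take

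$$\phi_\tau=0.292+1.95x+3x^2+12x^3\le p.$$

The new term $X_\tau(\phi_\tau-p)$ in the $b$ equation is non-positive, so that inequality still holds. In the $\tau$ equation,

$$\dot\phi_\tau-3X_b(p-\phi_\tau)-\Gamma_\tau\phi_\tau-H_\tau\ge x^2(11.88-53.76x-16.8x^2)\ge0 .$$

Therefore $z_\tau\le\phi_\tau<0.78$.

### The lower comparison function

By (A3) and (A6),

$$\dot n-\Gamma_an+H_a\ge v(4.5+4.5v-142.5v^2+375v^3)\ge0,$$

since $142.5v^2-375v^3<3.1$ for all $v\ge0$.

### The remainder

We have $p\le2.6v$. On the second piece this follows from convexity and the endpoint values. Thus

$$3(p+n)\le v(37.8+90v+150v^2),\qquad \Gamma_\tau+\Gamma_b\le9.2-6.1v.$$

Let $\rho=20v^2e^{4.6v}$. Then

$$\dot\rho-(9.2-6.1v)\rho=v\,e^{4.6v}(40-92v+122v^2).$$

The last bracket is positive. Using $e^{4.6v}\ge1+4.6v+10.5v^2+16v^3$, we find that the right side exceeds $3(p+n)$ by at least $v(2.2-31.2v^2+164v^3)\ge0$. For $a=\tau$, the coefficient of $X_b(T)$ in (17) is therefore at most $\rho(L)\le\rho(0.371)<15.2$.

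For $a=t$, the bound on $\Gamma_t$ in (A3) exceeds that on $\Gamma_\tau$ by $5.5-8.9v>0$. The coefficient is then at most

$$\frac{15.2}3\exp\int_0^{0.371}(5.5-8.9v)\,dv<22 .$$

## References

[1] J. A. Casas, J. R. Espinosa, A. Ibarra and I. Navarro, Nucl. Phys. B 573, 652 (2000).

[2] S. Antusch, J. Kersten, M. Lindner and M. Ratz, Nucl. Phys. B 674, 401 (2003).

[3] J. Ellis and S. Lola, Phys. Lett. B 458, 310 (1999); P. H. Chankowski, W. Królikowski and S. Pokorski, arXiv:hep-ph/9910231.

[4] D. Zhang, "Integral solutions to the one-loop renormalization-group equations for lepton flavor mixing parameters and the Jarlskog invariant," arXiv:2007.12976.

[5] N. Haba, K. Kaneta, R. Takahashi and Y. Yamaguchi, "Accurate renormalization group analyses in neutrino sector," arXiv:1402.4126.

[6] K. S. Singh, S. Roy and N. N. Singh, Phys. Rev. D 97, 055038 (2018).

[7] Kh. H. Devi, K. S. Singh and N. N. Singh, "Effects of variations of SUSY breaking scale on neutrino parameters at low energy scale under radiative corrections," arXiv:2205.10005.

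[8] Kh. H. Devi, K. S. Singh and N. N. Singh, arXiv:2302.11852.

[9] Kh. H. Devi, K. S. Singh and N. N. Singh, arXiv:2307.11377.

[10] C. K. Borah and C. Duarah, arXiv:2608.22005.

[11] G. Auberson and G. Moultaka, arXiv:hep-ph/9907204; D. Kazakov and G. Moultaka, arXiv:hep-ph/9912271.

[12] V. Barger, M. S. Berger and P. Ohmann, Phys. Rev. D 47, 1093 (1993).

[13] H. L. Smith, *Monotone Dynamical Systems* (American Mathematical Society, 1995), Chapter 3.

[14] P. H. Chankowski and P. Wasowicz, "Low energy threshold corrections to neutrino masses and mixing angles," arXiv:hep-ph/0110237.
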